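\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\title[Almost-perfect colorful matchings via minors]{Almost-perfect colorful matchings via minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyadzhiyska, Christoph, and Szab\'o proved that if the edges of a bipartite graph on $2n$ vertices are partitioned into perfect matchings $M_1,M_2,M_3$, and if $a_1,a_2,a_3$ are nonnegative integers with sum $n-1$, then some matching has exactly $a_i$ edges in $M_i$ for each $i$. We give a short proof, which also covers multigraphs. Its main step shows that, for a connected graph, the minors of order $n-1$ of a weighted biadjacency matrix span all forms of degree $n-1$ in three variables.
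\end{abstract}

\maketitle

\section{Introduction}

The Ryser-Brualdi-Stein Conjecture asserts that whenever the edges of $K_{n,n}$ are properly colored with $n$ colors, one can find $n-1$ disjoint edges of distinct colors. Montgomery~\cite{Mon} proved this for large $n$. Following work of Arman, R\"odl, and Sales~\cite{ARS}, Anastos, Fabian, M\"uyesser, and Szab\'o~\cite{AFMS} proposed that the number of edges of each color can even be prescribed freely. Alon asked the same question independently (see~\cite{AFMS}).

\begin{conjecture}[Multiplicity Ryser-Brualdi-Stein Conjecture~\cite{AFMS}]\label{con:main}
For every partition of $E(K_{n,n})$ into perfect matchings $M_1,\dots,M_n$ and all nonnegative integers $a_1,\dots,a_n$ with sum $n-1$, some matching has exactly $a_i$ edges in $M_i$ for each $i$.
\end{conjecture}

The first difficult case is that of three nonzero multiplicities. It was shown in~\cite{AFMS} that any three multiplicities with sum at most $n-2$ can be realized, even in nonbipartite graphs. Boyadzhiyska, Christoph, and Szab\'o~\cite{BCS} then settled this case by reaching $n-1$ for bipartite graphs. They reduce the problem to connected graphs and there change the color counts one unit at a time. Most of their paper is devoted to this switching step, which requires a long analysis of alternating paths.

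In this note we replace the switching step by two brief algebraic lemmas, which produce all triples of multiplicities at once. Beyond linear algebra, we use only Hall's Theorem, transcendence degree, and Hilbert's Nullstellensatz.

\subsection{Main result}
Call a multigraph \emph{three-colored} if its edge set is partitioned into three perfect matchings $M_1,M_2,M_3$. An \emph{$(a_1,a_2,a_3)$-matching} is a matching with exactly $a_i$ edges in $M_i$ for $i=1,2,3$. We prove the main theorem of~\cite{BCS} directly in its multigraph form~\cite[Theorems~1.2 and~5.1]{BCS}.

\begin{theorem}\label{thm:main}
Every three-colored bipartite multigraph $G$ on $2n$ vertices has an $(a_1,a_2,a_3)$-matching for all nonnegative integers $a_1,a_2,a_3$ with sum $n-1$.
\end{theorem}

The sum cannot be raised to $n$ in general~\cite[Proposition~1.1]{AFMS}.

The reduction to connected graphs is due to~\cite{BCS}; we include a condensed version of their argument. Detecting matchings by determinants with independent entries goes back to Tutte~\cite{Tut} and Edmonds~\cite{Edm}, and recording colors by variables is familiar from the exact matching problem~\cite{MVV}. The algebra in Lemma~\ref{lem:cancel} is classical in spirit. It uses the relations among submaximal minors that appear in the complex of Gulliksen and Neg\aa rd~\cite{GN}, and it was suggested by the theory of determinantal plane curves (see~\cite{Bea}). No result from these papers is assumed.

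\subsection{Terminology and notation}
The edges of $M_i$ have \emph{color} $i$. Two parallel edges count as a cycle of length two, so $M_1\cup M_2$ is always a disjoint union of even cycles. A matching \emph{misses} a vertex if none of its edges contains that vertex. For a matching $M$ we put $x^M=\prod_{i=1}^3x_i^{|M\cap M_i|}$. A \emph{form} is a homogeneous polynomial in $\CC[x_1,x_2,x_3]$. The adjugate of a square matrix $L$ is denoted by $\adj L$, so that $L\cdot\adj L=\adj L\cdot L=\det L\cdot\mathrm{Id}$.

\subsection{Organization of the paper}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two statements, the Reduction Lemma and the Spanning Lemma. These are proved in Sections~\ref{sec:reduction} and~\ref{sec:span}. Section~\ref{sec:conclusion}, which is not needed for the proof, discusses nonbipartite graphs and open problems.

\section{Proof of main result}\label{sec:main}

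The first lemma, which is \cite[Lemma~2.1]{BCS}, lets us dispose of small components.

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
If $b_1,b_2,b_3$ are nonnegative integers with sum at least $2m-1$, then every three-colored bipartite multigraph $F$ on $2m$ vertices has a perfect matching that uses each color $i$ at most $b_i$ times.
\end{lemma}

The second lemma handles connected graphs. Let $G$ be as in Theorem~\ref{thm:main}, with parts $A$ and $B$. Give its $3n$ edges weights $w_e\in\CC$ that are algebraically independent over $\QQ$. Let $W_i$ be the $A\times B$ matrix whose $(u,v)$ entry is $w_e$ if an edge $e\in M_i$ joins $u$ and $v$, and is $0$ otherwise. Set
\[
L=x_1W_1+x_2W_2+x_3W_3 .
\]
For $u\in A$ and $v\in B$, let $D_{uv}$ be the minor of $L$ obtained by deleting row $u$ and column $v$. Expanding the determinant gives
\begin{equation}\label{eq:minor}
D_{uv}=\sum_M \pm\, x^M\prod_{e\in M}w_e ,
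\end{equation}
where $M$ runs over the perfect matchings of $G-u-v$. Thus $D_{uv}$ is a form of degree $n-1$.

\begin{lemma}[Spanning Lemma]\label{lem:span}
If $G$ is connected, then every monomial of degree $n-1$ in $x_1,x_2,x_3$ is a $\CC$-linear combination of the minors $D_{uv}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of components. If $G$ is connected, then by Lemma~\ref{lem:span} the monomial $x_1^{a_1}x_2^{a_2}x_3^{a_3}$ has a nonzero coefficient in some $D_{uv}$. By~\eqref{eq:minor}, it equals $x^M$ for some matching $M$, as required.

Otherwise, a smallest component $F$ has $2m\le n$ vertices, so $a_1+a_2+a_3\ge 2m-1$. Lemma~\ref{lem:reduction} gives a perfect matching of $F$ with $c_i\le a_i$ edges of each color $i$. The numbers $a_i-c_i$ sum to $(n-m)-1$, so by induction $G-V(F)$ has an $(a_1-c_1,a_2-c_2,a_3-c_3)$-matching. Take the union of the two matchings.
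\end{proof}

\section{Reduction Lemma}\label{sec:reduction}

Following the idea of~\cite{BCS}, we augment a matching in colors $1$ and $2$ along one path.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
If some $b_i\ge m$, take $M_i$. So assume that all $b_i\le m-1$. Then $b_1+b_2\ge m$, and the numbers $p=m-b_2$ and $q=b_1+1$ satisfy $1\le p<q\le m$.

Label the two parts of $F$ as $u_1,\dots,u_m$ and $v_1,\dots,v_m$, going through the cycles of $M_1\cup M_2$ one after another, so that each cycle reads $u_r,v_r,u_{r+1},v_{r+1},\dots,u_s,v_s$ with the edges $u_iv_i$ in color $1$. For $p\le j\le q$, let
\[
Q_j=\{\text{the $M_1$-edges at }u_1,\dots,u_{j-1}\}\cup\{\text{the $M_2$-edges at }u_{j+1},\dots,u_m\}.
\]
This is a matching that misses exactly two vertices: $u_j$ and the last vertex $v_s$ of the cycle through $u_j$. It has $j-1\le b_1$ edges of color $1$ and $m-j\le b_2$ edges of color $2$.

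If some cycle ends at $v_s$ with $p\le s<q$, add the $M_1$-edge $u_sv_s$ to $Q_s$. The resulting perfect matching has $s\le b_1$ edges of color $1$, and we are done.

Otherwise $u_p,\dots,u_q$ lie on one cycle, and $Q_p,\dots,Q_q$ all miss its last vertex $v$. All these matchings contain the matching $Q$ formed by the $M_1$-edges at $u_1,\dots,u_{p-1}$ and the $M_2$-edges at $u_{q+1},\dots,u_m$, and
\[
|Q|=(p-1)+(m-q)=2m-2-b_1-b_2\le b_3-1 .
\]
The component of $v$ in $Q\cup M_3$ is an alternating path $P$ whose first and last edges lie in $M_3$ and whose ends are missed by $Q$. Its length is odd and $F$ is bipartite, so its other end is $u_j$ for some $p\le j\le q$. Hence $P$ is an augmenting path for $Q_j$. The perfect matching $Q_j\mathbin{\triangle}P$ gains no edge of color $1$ or $2$, and it has at most $|Q|+1\le b_3$ edges of color $3$.
\end{proof}

\section{Spanning Lemma}\label{sec:span}

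Let $I$ be the ideal of $\CC[x_1,x_2,x_3]$ generated by the minors $D_{uv}$, or equivalently by the entries of $\adj L$. We show that $I$ contains some monomial, and then that surplus variables can be canceled.

\subsection{Auxiliary results}
The idea of the first lemma is that a point $(\xi_1:\xi_2:\xi_3)$ has two degrees of freedom. It can therefore spoil the independence of at most two weights, and deleting two vertices removes both.

\begin{lemma}\label{lem:monomial}
If $G$ is connected, then $I$ contains a power of $x_1x_2x_3$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, it suffices to show that at every point $\xi\in(\CC\setminus\{0\})^3$ some $D_{uv}$ is nonzero. By homogeneity, assume that $\xi_3=1$. The field $K=\QQ(\xi_1,\xi_2)$ has transcendence degree at most $2$ over $\QQ$, so the $3n$ weights generate an extension of $K$ of transcendence degree at least $3n-2$. Hence there are edges $e,e'$ such that the weights of all other edges are algebraically independent over $K$. Let $u$ be the end of $e$ in $A$, and let $v$ be the end of $e'$ in $B$.

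Every nonempty set $S\subseteq A\setminus\{u\}$ has more than $|S|$ neighbors in $G$. Otherwise, as $G$ is $3$-regular, $S$ and its neighbors would form a union of components avoiding $u$. So $G-u-v$ has a perfect matching by Hall's Theorem, and the sum~\eqref{eq:minor} is nonempty. At the point $\xi$, its terms are distinct monomials in weights other than $w_e$ and $w_{e'}$, with nonzero coefficients from $K$. Therefore $D_{uv}(\xi)\ne0$.
\end{proof}

For the second lemma we use that $L$ can be diagonalized once a variable is set to zero.

\begin{lemma}\label{lem:cancel}
Let $f$ be a form of degree at least $n-1$. If $x_cf\in I$ for some $c\in\{1,2,3\}$, then $f\in I$.
\end{lemma}

\begin{proof}
By symmetry, let $c=3$. The matrix $W_1^{-1}W_2$ is a weighted permutation matrix with one cyclic block for each cycle of $M_1\cup M_2$. The block of a cycle of length $2k$ has characteristic polynomial $t^k-\rho$, where $\rho$ is the product of the $M_2$-weights on the cycle divided by the product of its $M_1$-weights. This polynomial has no repeated root. A common root of $t^k-\rho$ and $t^{k'}-\rho'$, for two different cycles, would give $\rho^{k'}=(\rho')^{k}$, contrary to the independence of the weights. So $W_1^{-1}W_2$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$, and for a suitable invertible complex matrix $T$ we have
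\[
L':=T^{-1}W_1^{-1}LT=\diag(\ell_1,\dots,\ell_n)+x_3C,
\]
where $\ell_i=x_1+\lambda_ix_2$ and $C$ is a complex matrix. The matrix $N=\adj L'$ arises from $\adj L$ by left and right multiplication with invertible complex matrices, so its entries also generate $I$.

Write $\equiv$ for congruence modulo the ideal $x_3I$. The identities $L'N=NL'=\det L'\cdot\mathrm{Id}$ give
\begin{equation}\label{eq:relations}
\ell_iN_{ii}\equiv\det L',\qquad\text{and}\qquad \ell_iN_{ij}\equiv\ell_jN_{ij}\equiv0\quad\text{for }i\ne j .
\end{equation}
Also $x_3N_{ij}\equiv0$ for all $i,j$. If $i\neq j$, then $\ell_i,\ell_j,x_3$ span all linear forms, and so $gN_{ij}\equiv0$ for every form $g$ of positive degree.

Since $x_3f\in I$ has degree at least $n$, we can write $x_3f=\sum_{i,j}g_{ij}N_{ij}$ with forms $g_{ij}$ of positive degree. By the previous paragraph,
\begin{equation}\label{eq:diagonal}
x_3f\equiv\sum_i g_iN_{ii},\qquad\text{where } g_i=g_{ii}(x_1,x_2,0).
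\end{equation}
Setting $x_3=0$ yields $\sum_ig_i\prod_{j\ne i}\ell_j=0$. The $\ell_i$ are pairwise nonproportional, so $g_i=h_i\ell_i$ for some polynomials $h_i$, and then $\sum_ih_i=0$. Now \eqref{eq:relations} and \eqref{eq:diagonal} give
\[
x_3f\equiv\sum_ih_i\ell_iN_{ii}\equiv\Big(\sum_ih_i\Big)\det L'=0 .
\]
Thus $x_3f\in x_3I$, that is, $f\in I$.
\end{proof}

\subsection{Proof of the Spanning Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $\mu$ be a monomial of degree $n-1$. By Lemma~\ref{lem:monomial}, $(x_1x_2x_3)^k\mu\in I$ for some $k$. Applying Lemma~\ref{lem:cancel} a total of $3k$ times, we obtain $\mu\in I$. As $\mu$ and the generators $D_{uv}$ of $I$ are all forms of degree $n-1$, the monomial $\mu$ is a combination of the $D_{uv}$ with constant coefficients.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

It was conjectured in \cite[Conjecture~1.3]{AFMS}, and again in~\cite{BCS}, that the conclusion of Theorem~\ref{thm:main} holds for every three-colored simple graph with a component other than $K_4$. This fails for disconnected graphs. Color an $8$-cycle alternately with colors $1$ and $2$, add its four diameters in color $3$, and let $G$ consist of two disjoint copies of this graph, so that $n=8$. A $(3,3,1)$-matching would be perfect on one copy. But a perfect matching of a copy cannot use exactly one diameter, as this leaves two paths on three vertices, and if it uses no diameter, then it has four edges of one color.

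For connected graphs the conjecture is true, and our proof shows this once determinants are replaced by Pfaffians.

\begin{theorem}
Every connected three-colored simple graph $G$ on $2n$ vertices has an $(a_1,a_2,a_3)$-matching for all nonnegative integers $a_1,a_2,a_3$ with sum $n-1$.
\end{theorem}

\begin{proof}
Orient the edges, and let $L$ be the skew-symmetric matrix with $L_{uv}=-L_{vu}=w_ex_i$ for each edge $e=(u,v)$ of color $i$, and zeros elsewhere. For $u\neq v$, the $(u,v)$ entry of the skew-symmetric matrix $N=\Pf(L)L^{-1}$ is, up to sign, the Pfaffian of $L$ without the rows and columns $u,v$. It thus has the form~\eqref{eq:minor}. It suffices to prove Lemmas~\ref{lem:monomial} and~\ref{lem:cancel} for the ideal $I$ generated by these entries.

For Lemma~\ref{lem:monomial}, we need ends $u\ne v$ of the two edges $e,e'$ such that $G-u-v$ has a perfect matching. Little~\cite{Lit} proved that, in a connected graph in which every edge lies in a perfect matching, any two edges lie on an even cycle $Z$ such that deleting $V(Z)$ leaves a graph with a perfect matching. Choose $u\in e$ and $v\in e'$ at odd distance along such a cycle.

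For Lemma~\ref{lem:cancel}, note that $I$ is unchanged when $L$ is replaced by $U^{\mathsf T}LU$ with $U$ an invertible complex matrix. Since $M_1\cup M_2$ is bipartite, the earlier diagonalization lets us assume that, modulo $x_3$, the only nonzero entries of $L$ are $L_{i,n+i}=-L_{n+i,i}=\ell_i$. Then $LN=\Pf(L)\cdot\mathrm{Id}$ gives $\ell_iN_{n+i,i}\equiv\Pf(L)$. Together with skew-symmetry, it also gives $\ell_iN_{uv}\equiv\ell_jN_{uv}\equiv0$ whenever $u\in\{i,n+i\}$, $v\in\{j,n+j\}$, and $i\ne j$. At $x_3=0$ we have $\Pf(L)=\pm\prod_j\ell_j$. The argument after~\eqref{eq:relations} now applies with $N_{n+i,i}$ in place of $N_{ii}$ and $\Pf(L)$ in place of $\det L'$.
\end{proof}

\subsection{Open problems}
The example above leaves the following question.

\begin{problem}
Which disconnected three-colored graphs on $2n$ vertices have an $(a_1,a_2,a_3)$-matching for every triple of nonnegative integers with sum $n-1$?
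\end{problem}

Our method does not settle Conjecture~\ref{con:main} for four nonzero multiplicities, a problem raised in~\cite{BCS}. In four variables there are $\binom{n+2}{3}$ monomials of degree $n-1$, so for $n\ge3$ the $n^2$ minors cannot span them. The conjecture, however, only requires that each monomial occur in some minor.

\end{document}
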